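# Nonultralocal Quantum Integrable Systems: Ultralocal Form and Universal Solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic lattice models governed by the braided quantum Yang–Baxter equation are reduced, in a model independent way, to ultralocal models with the same $R$-matrix and the same number of sites. For arbitrary nondegenerate nearest-neighbour and long-range braidings, an explicit linear bijection between the two lattice algebras is constructed, which intertwines the transfer matrices and all their fusions. For nearest-neighbour braiding the reduction is shown to be a local gauge transformation given by a closed formula. This establishes for these models the ultralocal connection conjectured by Kundu. The universal eigenvalue formula of the Bethe ansatz is extended to every admissible braiding.

## 1. Introduction

Quantum integrable models in one space dimension are usually built from a Lax operator at each lattice site and solved by the algebraic Bethe ansatz [2]. Kundu's overview [1] stresses how little of this depends on the model. Once the $R$-matrix is fixed, the Lax operators of spin chains, of the sine-Gordon and Liouville models and of many others descend from one ancestor, and their eigenvalues are given by one formula. This universality rests on *ultralocality*, the commutativity of Lax operators at different sites.

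Many important systems lack this property, among them the quantum mKdV model, lattice current algebras and the quantum mappings. Freidel and Maillet [3] found quadratic algebras suited to them. Hlavatý and Kundu [4] formulated the braided quantum Yang–Baxter equation (QYBE), with a braiding matrix $Z$ for neighbouring sites and another, $\tilde Z$, for distant ones. A general theory of these models is named in [1] as an open task.

A fruitful approach has been to look for an ultralocal model behind the nonultralocal one. Gauge transformations achieving this were found for the nonabelian Toda chain [5], the lattice current algebra [6], a class of algebras with diagonal braiding [7] and the mKdV model [8]. Kundu [9] added further examples and conjectured that every model obeying the braided QYBE has such an ultralocal connection. The general statements in [4, 8, 9] are conditional. They assume a gauge matrix with prescribed properties, which has to be found separately for each model.

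Here we construct the connection in general. Theorem 1 identifies the braided lattice algebra, for any admissible $Z$ and $\tilde Z$, with the ultralocal one as a module over the conserved quantities. Theorem 2 treats concrete models with nearest-neighbour braiding. It gives the gauge matrix and the ultralocal Lax operator explicitly and determines the exact relation between the spectra.

## 2. Examples of nonultralocal systems

Subscripts label auxiliary spaces $V=\mathbb C^n$, each with its own spectral parameter taken from a set $\Omega$. Thus $R_{21}$ is $R(u_2,u_1)$ acting in the spaces $2,1$. We normalise $R$ to have no poles. Bracketed superscripts label the sites $j \bmod N$, and $N\ge3$.

A periodic chain requires $\tilde Z_{12}\tilde Z_{21}=1$ [4]. Put

$$S=Z^{-1},\qquad Y=\tilde Z^{-1},\qquad A_{12}=S_{12}^{-1}R_{12}S_{21}.$$

The braided QYBE and the braiding relations of [1, 4] then read

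$$A_{12}L^{(j)}_1Y_{12}L^{(j)}_2=L^{(j)}_2Y_{21}L^{(j)}_1R_{12},\tag{2.1}$$

$$L^{(j)}_1E^{jk}_{12}L^{(k)}_2=Y_{12}\,L^{(k)}_2E^{kj}_{21}L^{(j)}_1\,Y_{12},\qquad j\ne k.\tag{2.2}$$

Here $E^{jk}=S$ if $j\equiv k+1$, and $E^{jk}=Y$ otherwise, including the case $j=k$. Let $\mathfrak A$ be the algebra generated by the entries of all $L^{(j)}(u)$, $u\in\Omega$, with these relations. Its monodromy matrix is $T=L^{(N)}\cdots L^{(1)}$.

The consistency conditions we use are

$$Y_{12}Y_{21}=1,\qquad E_{12}Y_{13}Y_{23}=Y_{23}Y_{13}E_{12}\quad(E=R,S,Y),\tag{2.3}$$

$$R_{12}S_{13}S_{23}=S_{23}S_{13}R_{12},\qquad A_{12}S_{31}S_{32}=S_{32}S_{31}A_{12}.\tag{2.4}$$

They follow from those of [4], but do not require $Z$ itself to solve the Yang–Baxter equation.

We also assume throughout that $S$ and $Y$ are *nondegenerate*: they and their partial transposes are invertible for all pairs of parameters, equal ones included. The same inverse of the partial transpose enters the trace construction of [4].

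Write $S(u,u)=\sum_i s_i'\otimes s_i''$. By nondegeneracy the map $\Phi(\kappa)=\sum_i s_i'\kappa s_i''$ is a bijection of $n\times n$ matrices. Following Nijhoff and Capel [10], define

$$K(u)=\Phi^{-1}(1),\qquad t(u)=\operatorname{tr}\big(K(u)T(u)\big).\tag{2.5}$$

Some examples show the range of these assumptions.

1. *Diagonal braiding.* Here $\tilde Z=1$, $Z=\sum z_{\alpha\beta}\,e_{\alpha\alpha}\otimes e_{\beta\beta}$, and $R$ is a six-vertex matrix. Conditions (2.4) hold because $R$ and $A$ commute with $D\otimes D$ for diagonal $D$. One finds $K=\operatorname{diag}(z_{\alpha\alpha})$. The braidings of the mKdV and Kundu–Eckhaus models in [1] are of this type.

2. *Supersymmetric models.* Here $Z=\tilde Z$ is diagonal with $z_{\alpha\beta}=(-1)^{\hat\alpha\hat\beta}$, and $t$ is the supertrace.

3. *Lattice current algebra with spectral parameter* [7]. Here $\tilde Z=1$, $S$ is a constant $U_q(gl_n)$ solution of the Yang–Baxter equation, and $R_{12}=u_1S_{12}-u_2S_{21}^{-1}$. Conditions (2.4) follow from the Yang–Baxter equation for $S$. This algebra was left outside the ultralocalisation procedure of [7].

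4. *Quantum mappings* [10]. Here $\tilde Z=1$, $R$ is rational, and $S_{12}=1-\frac h{u_2}\sum_{\alpha<n}e_{n\alpha}\otimes e_{\alpha n}$. One finds $K=1+\frac{(n-1)h}{u}e_{nn}$.

We shall compare $\mathfrak A$ with the ultralocal algebra $\mathcal U$. Its generating matrices $\mathcal L^{(j)}(u)$ commute at different sites and obey the ordinary QYBE

$$R_{12}\mathcal L_1\mathcal L_2=\mathcal L_2\mathcal L_1R_{12}\tag{2.6}$$

at each site. We write $\mathcal T=\mathcal L^{(N)}\cdots\mathcal L^{(1)}$ and $\tau=\operatorname{tr}\mathcal T$.

## 3. Algebraic structure of the braided chain

We first show that the relations (2.2) serve only to order the sites. Three consequences of the consistency conditions are needed:

$$E_{12}E'_{13}E''_{23}=E''_{23}E'_{13}E_{12}\quad\text{if two of }E,E',E''\text{ are }Y\text{ and the third is }S\text{ or }Y,\tag{3.1}$$

$$R_{12}E_{13}E_{23}=E_{23}E_{13}R_{12},\qquad A_{12}E_{31}E_{32}=E_{32}E_{31}A_{12}\qquad(E=S,Y),\tag{3.2}$$

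$$A_{12}Y_{23}Y_{13}=Y_{13}Y_{23}A_{12}.\tag{3.3}$$

Inverting the products of $Y$'s in (2.3) gives $E_{12}Y_{32}Y_{31}=Y_{31}Y_{32}E_{12}$. After relabelling, this is (3.1) with $S$ in the last place. Multiplying (2.3) on both sides by $Y_{32}$ gives (3.1) with $S$ in the middle. Applying the inverted relation to the three factors of $A$ gives the second relation (3.2) for $E=Y$, and (3.3) is its inverted form. The remaining cases are assumptions.

A *word* $w$ is a sequence of letters $i=1,\dots,m$, each with a site $j_i$ and a parameter $u_i$. In the free algebra on the entries of the $L^{(j)}(u)$ define dressed monomials by

$$\mathbf L_\emptyset=1,\qquad \mathbf L_{w0}=\mathbf L_w\,E_{10}\cdots E_{m0}\,L_0^{(j_0)},\qquad E_{i0}=E^{j_ij_0}_{i0}.\tag{3.4}$$

The transpose of $E_{10}\cdots E_{m0}$ in the space $0$ is invertible. By induction, the entries of the $\mathbf L_w$ form a basis of the free algebra.

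For any words $p,r$, the defining relations imply

$$\mathbf L_{p12r}=Y_{12}\mathbf L_{p21r}Y_{12}\quad(j_1\ne j_2),\qquad A_{12}\mathbf L_{p12r}=\mathbf L_{p21r}R_{12}\quad(j_1=j_2).\tag{3.5}$$

For empty $p,r$ these are (2.2) and (2.1). In general, a letter $i$ of $p$ contributes a factor $E_{i1}E_{i2}$ on the left of $\mathbf L_{12}$, and a letter $k$ of $r$ contributes $E_{1k}E_{2k}$ on its right. If $j_1\ne j_2$, at most one matrix in each such pair is $S$, and $Y_{12}$ passes through the pair by (3.1). If $j_1=j_2$, the two matrices are of the same kind, and $A$ and $R$ pass through by (3.2).

The entries of (3.5) in fact span the whole ideal of relations. Fix $p$, $r$ and the two letters. The change from the basis $\mathbf L_p\mathbf L_{12}\mathbf L_r$, $\mathbf L_p\mathbf L_{21}\mathbf L_r$ to the dressed basis is an automorphism of a finite-dimensional space. It sends the undressed relations to (3.5), and we have just seen that these lie in the span of the undressed ones. The two spans have the same dimension, so they coincide.

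Now sort each word by the first relation (3.5), placing the sites in the order $N,\dots,1$ and keeping the order within each site. By (2.3) the matrices $Y$ obey the defining relations of the permutation group, so the result does not depend on the sequence of exchanges. Sorting is therefore a well defined projection whose kernel is the ideal generated by (2.2).

Two adjacent letters at the same site can be moved together during the sorting. When a letter $i$ crosses them, (2.3) and (3.3) give

$$A_{12}\mathbf L_{12i}-\mathbf L_{21i}R_{12}=Y_{1i}Y_{2i}\,\big(A_{12}\mathbf L_{i12}-\mathbf L_{i21}R_{12}\big)\,Y_{1i}Y_{2i}.$$

Hence a one-site relation in any word is carried to a one-site relation in the sorted word.

Let $F$ be the free algebra of one site, $J\subset F$ the ideal generated by (2.1), and $\pi_j:F\to\mathfrak A$ the map placing $F$ at the site $j$. Let $\mathcal J\subset F^{\otimes N}$ be the span of the tensors having some factor in $J$. We have proved the following.

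**Lemma.** *The map $\mu_0:F^{\otimes N}\to\mathfrak A$, $x_N\otimes\dots\otimes x_1\mapsto\pi_N(x_N)\cdots\pi_1(x_1)$, is onto and has kernel $\mathcal J$.*

For a one-site word $a=(1,\dots,m)$ we abbreviate

$$E_{0a}=E_{01}\cdots E_{0m},\qquad E_{a0}=E_{10}\cdots E_{m0}.$$

Moving a letter $0$ at the site $k$ through a word $a$ at the site $j\ne k$ by (3.5) gives

$$Y_{0a}\,\mathbf L_a\,E^{jk}_{a0}\;L_0^{(k)}=L_0^{(k)}\;E^{kj}_{0a}\,\mathbf L_a\,Y_{a0}.\tag{3.6}$$

## 4. Exact reduction to an ultralocal chain

### 4.1 The ultralocal Lax operator

We use matrices of operators acting on the right, so that products are read from left to right:

$$x\cdot[PQ]^{\alpha\beta}=\sum_\gamma(x\cdot P^{\alpha\gamma})\cdot Q^{\gamma\beta}.$$

For $E=S,Y$ define such matrices on $F$ by

$$\mathbf L_a\cdot\lambda^E_0=E_{0a}\mathbf L_a,\qquad \mathbf L_a\cdot\rho^E_0=\mathbf L_aE_{a0},\qquad \mathbf L_a\cdot c_0=\mathbf L_{a0}.\tag{4.1}$$

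Thus $\lambda$ acts on the row indices, $\rho$ acts on the column indices, and $c$ adds a letter. The entries of $\lambda$ commute with those of $\rho$. Both matrices are invertible, $\rho$ by nondegeneracy. All entries preserve $J$, by (3.2) and (3.5). Note the order in repeated actions:

$$\mathbf L_a\cdot\lambda_0\lambda_{0'}=E_{0a}E_{0'a}\mathbf L_a,\qquad \mathbf L_a\cdot\rho_0\rho_{0'}=\mathbf L_aE_{a0'}E_{a0}.$$

Directly from (4.1),

$$c_1\lambda_2^E=\lambda_2^EE_{21}c_1,\qquad c_1\rho_2^E=\rho_2^Ec_1E_{12}.\tag{4.2}$$

We set

$$M=\lambda^S,\qquad \mathcal L=Mc.$$

The case $S_{13}Y_{23}Y_{21}=Y_{21}Y_{23}S_{13}$ of (3.1) gives $M_1\lambda_2^YY_{21}=Y_{21}\lambda_2^YM_1$. Together with (4.2) this yields

$$\mathcal L_1\lambda_2^Y=Y_{21}\lambda_2^Y\mathcal L_1,\qquad \mathcal L_1\rho_2^E=\rho_2^E\mathcal L_1E_{12}.\tag{4.3}$$

Acting on the unit element we find

$$1\cdot\mathcal L_1\cdots\mathcal L_m=\mathbf S_a\mathbf L_a,\qquad \mathbf S_a=S_{21}(S_{31}S_{32})\cdots(S_{m1}\cdots S_{m,m-1}).\tag{4.4}$$

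Since $\mathbf S_a$ is invertible, this identifies $F$ linearly with the free algebra on the entries of $\mathcal L$. Under this identification the operator $\mathcal L$ becomes right multiplication.

Let $a'$ be $a$ with the letters $i,i+1$ exchanged. From (2.4) and $R_{12}S_{21}=S_{12}A_{12}$ we get $R_{i,i+1}\mathbf S_a=\mathbf S_{a'}A_{i,i+1}$. Hence

$$R_{i,i+1}\mathbf S_a\mathbf L_a-\mathbf S_{a'}\mathbf L_{a'}R_{i,i+1}=\mathbf S_{a'}\big(A_{i,i+1}\mathbf L_a-\mathbf L_{a'}R_{i,i+1}\big).$$

The ideal generated by the ordinary QYBE (2.6) is thus carried exactly onto $J$. From now on we identify $\mathcal U=F^{\otimes N}/\mathcal J$.

### 4.2 Multiplication by the monodromy matrix

On $F^{\otimes N}$ introduce

$$X=c^{(N)}\mathcal L^{(N-1)}\cdots\mathcal L^{(1)},$$

$$\Gamma=(\rho^Y)^{(N)}\,(\lambda^Y\rho^Y)^{(N-1)}\cdots(\lambda^Y\rho^Y)^{(2)}\,(\lambda^Y\rho^S)^{(1)}.$$

For the rest of this section $M$ without a site label means $M^{(N)}$, so that $\mathcal T=MX$. These matrices satisfy

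$$X_1M_2=M_2S_{21}X_1,\qquad X_1\Gamma_2=\Gamma_2X_1S_{12},\qquad A_{12}\Gamma_2\Gamma_1=\Gamma_1\Gamma_2A_{12}.\tag{4.5}$$

The first relation is (4.2). For the second, apply (4.2) at the site $N$ and (4.3) at the other sites. The factors $Y_{12}Y_{21}$ cancel on each bond, and only $S_{12}$ from the site $1$ survives. The third holds for each factor $\lambda^Y$ by (3.3) and for each factor $\rho^E$ by (3.2). It holds for their product because the entries of different factors commute.

Next we claim that

$$\mu_0(x\cdot\Gamma)\,T=\mu_0(x\cdot X).\tag{4.6}$$

For a pure tensor the left side is the matrix product

$$\pi_N(x_N\cdot\rho^Y)\,\pi_{N-1}(x_{N-1}\cdot\lambda^Y\rho^Y)\cdots\pi_1(x_1\cdot\lambda^Y\rho^S)\;L^{(N)}\cdots L^{(1)}.$$

Move the factor of the site $1$ to the right using (3.6). On crossing $L^{(N)}$, its $\rho^S$ turns into $\rho^Y$. It crosses $L^{(N-1)},\dots,L^{(3)}$ unchanged. On crossing $L^{(2)}$, its $\lambda^Y$ turns into $M$. It then meets $L^{(1)}$, and (3.4) gives

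$$\pi_j(y\cdot\rho^Y)L^{(j)}=\pi_j(y\cdot c).$$

The result is $\pi_1(x_1\cdot\mathcal L)$. The factors of the sites $2,\dots,N-1$ are moved in the same way, and the site $N$ gives $\pi_N(x_N\cdot c)$. This proves (4.6), and therefore

$$\mu_0(x)\,T=\mu_0(x\cdot\Gamma^{-1}X).\tag{4.7}$$

### 4.3 Closing the chain

It remains to remove $\Gamma^{-1}$. Fix a word $a=(1,\dots,m)$ at the site $N$. Call a family

$$x^\alpha=\sum_\beta[\mathbf L_a]^{\alpha\beta}\otimes y_\beta,\qquad y_\beta\in F^{\otimes(N-1)},$$

a *column*, where $\alpha$ and $\beta$ are multi-indices. The members of columns span $F^{\otimes N}$. The entries of $\Gamma^{\pm1}$ take columns to columns, since they do not touch the row indices at the site $N$. Define a linear operator $\Theta$ by

$$x^\alpha\cdot\Theta=\sum_{\alpha'}x^{\alpha'}\cdot[\Gamma_a]^{\alpha\alpha'},\qquad\Gamma_a=\Gamma_m\cdots\Gamma_1.\tag{4.8}$$

This operator has three properties.

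i) *It is invertible.* It preserves the finite-dimensional span of the monomials with given words at all sites. There it is a product of operators, each coupling one row index of the site $N$ to one other index. Up to full transposition, each of them is $Y$ or a partial transpose of $Y$ or $S$.

ii) *It maps $\mathcal J$ onto itself.* The entries of $\Gamma$ preserve $J$ at every site, which settles the relations at the sites $j\neq N$. At the site $N$, the third relation (4.5) gives $A_{i,i+1}\Gamma_a=\Gamma_{a'}A_{i,i+1}$. So $\Theta$ sends the entries of $(A_{i,i+1}\mathbf L_a-\mathbf L_{a'}R_{i,i+1})\otimes y$ to combinations of the same entries acted on by entries of $\Gamma_{a'}$. These lie in $\mathcal J$. Equality follows from i), since every element lies in a finite-dimensional $\Theta$-invariant subspace.

iii) *It satisfies*

$$\Gamma^{-1}X\,\Theta=\Theta\,XM.\tag{4.9}$$

To prove iii), note that for fixed $\beta$ the family $x^\alpha\cdot X^{\gamma\beta}$ is a column for the word $a$ with one letter added, with row index $(\alpha,\gamma)$. Hence, summing over repeated indices,

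$$x^\alpha\cdot[\Gamma^{-1}X]^{\delta\beta}\,\Theta=x^{\alpha'}\cdot[\Gamma^{-1}]^{\delta\gamma}X^{\gamma'\beta}\,\Gamma^{\gamma\gamma'}[\Gamma_a]^{\alpha\alpha'}.$$

Let the spaces $0,0'$ both carry the parameter of $X$. Iterating the second relation (4.5) gives

$$X_0\Gamma_{0'}\Gamma_a=\Gamma_{0'}\Gamma_aX_0S_{0a}S_{00'}.$$

The factor $\Gamma_{0'}$ cancels against $\Gamma^{-1}$, and we are left with

$$x^{\alpha'}\cdot[\Gamma_a]^{\alpha\alpha''}X^{\gamma'\epsilon}\;[S_{0a}S_{00'}]^{(\epsilon,\alpha'',\delta),(\beta,\alpha',\gamma')},$$

where the indices are listed in the order $(0,a,0')$.

On the other side of (4.9),

$$x^\alpha\cdot\Theta X^{\delta\epsilon}=x^{\alpha''}\cdot[\Gamma_a]^{\alpha\alpha''}X^{\delta\epsilon}.$$

Each term here is the member $(\alpha'',\delta)$ of a column. By (4.1), $M^{\epsilon\beta}$ acts on this row index through $S_{0a}S_{00'}$, which gives the same expression. This proves (4.9).

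We can now define

$$\mu(x)=\mu_0(x\cdot\Theta^{-1}).$$

By the Lemma and ii), $\mu$ is a linear bijection $\mathcal U\to\mathfrak A$, and $\mu(1)=1$. Combining (4.7) and (4.9),

$$\mu(x\cdot XM)=\mu(x)\,T,\qquad XM=M^{-1}\mathcal TM.\tag{4.10}$$

Thus the braided monodromy matrix is a gauge transform of the ultralocal one.

### 4.4 Conserved quantities

At equal parameters the first relation (4.5) reads $X^{\alpha\gamma}M^{\epsilon\beta}=\sum_i[Ms_i']^{\epsilon\beta}[s_i''X]^{\alpha\gamma}$. For any numerical matrix $\kappa$ it follows that

$$\operatorname{tr}(\kappa XM)=\operatorname{tr}\big(M\,\Phi(\kappa)\,X\big).\tag{4.11}$$

For $\kappa=K$ the right side is $\tau$. By (4.10), $\mu(x\tau)=\mu(x)t$.

For $n>2$ one also needs the fused transfer matrices

$$\tau_\Pi=\operatorname{tr}(\Pi\,\mathcal T_1\cdots\mathcal T_m).$$

Here $\Pi$ is any projector on $V^{\otimes m}$ whose image is invariant under $\mathcal L_1\cdots\mathcal L_m$ as a consequence of (2.6), for the given $u_1,\dots,u_m$. Put $\mathbf X=X_1\cdots X_m$ and $\mathbf M=M_1\cdots M_m$, and define $\mathbf T_a$ recursively by $\mathbf T_{a0}=\mathbf T_aS_{a0}T_0$. The first relation (4.5) and (4.10) give

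$$\mathcal T_1\cdots\mathcal T_m=\mathbf M\,\mathbf S_a\mathbf X,\qquad \mu(x\cdot\mathbf X\mathbf M)=\mu(x)\,\mathbf T_a.$$

By (2.4), $M$ solves (2.6). The image of $\Pi$ is therefore invariant under $\mathbf M$, and also under $\mathbf M^{-1}$, since $\mathbf M$ acts within finite-dimensional subspaces. It is then invariant under $\mathbf S_a\mathbf X$ as well. Hence $\Pi$ may be placed between the two factors:

$$\tau_\Pi=\operatorname{tr}(\mathbf M\,\Pi\mathbf S_a\,\mathbf X).$$

The pair $\mathbf X,\mathbf M$ obeys an exchange relation of the same form as $X,M$. The matrix $S$ is replaced by a product of $m^2$ matrices $S$, whose partial transpose is again invertible. Thus (4.11) applies to this pair and gives a numerical matrix $K_\Pi$ with $\tau_\Pi=\operatorname{tr}(K_\Pi\mathbf X\mathbf M)$. Setting $t_\Pi=\operatorname{tr}(K_\Pi\mathbf T_a)$, we arrive at our first result.

**Theorem 1.** *Let $N\ge3$, let (2.3) and (2.4) hold, and let $S$ and $Y$ be nondegenerate. Then $\mu:\mathcal U\to\mathfrak A$ is a linear bijection with $\mu(1)=1$, and for all $x\in\mathcal U$*

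$$\mu\big(x\,\tau(u)\big)=\mu(x)\,t(u),\qquad\mu(x\,\tau_\Pi)=\mu(x)\,t_\Pi.$$

*In particular, $\mu$ is an algebra isomorphism from the subalgebra generated by the ultralocal transfer matrices onto the subalgebra generated by the braided ones.*

It follows that $[t(u),t(v)]=0$ whenever $R(u,v)$ is invertible. Every functional relation among the ultralocal transfer matrices, such as the fusion hierarchy, holds unchanged for every admissible $Z$ and $\tilde Z$.

## 5. Gauge connection for concrete models

A concrete model obeys more relations than (2.1). For instance, it may be built from Weyl pairs or from finite matrices. We now show that for $\tilde Z=1$, the setting of [9], the reduction respects all one-site relations.

Let $L^{(j)}(u)$ be invertible operators on $V\otimes\mathcal H$ satisfying (2.1) and (2.2), with $Y=1$ and $S$ nondegenerate. We do not assume (2.4). Let $I_j\subset F$ be the ideal of all polynomial relations among the entries of the $L^{(j)}(u)$. Then $\mathcal F_j=F/I_j$ is the algebra of operators of the site $j$. Let $\mathfrak A'$ be the algebra generated by the $\mathcal F_j$ with the relations (2.2). Its modules, among them $\mathcal H$, will be called the *realisations* of the model.

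For $Y=1$ the operator $c$ is right multiplication by $L$, and $\Gamma=(\rho^S)^{(1)}$. For $x$ at the site $j$, equation (3.6) becomes

$$x\,L^{(j+1)}=L^{(j+1)}(x\cdot M),\qquad L^{(j-1)}x=(x\cdot\rho^S)\,L^{(j-1)}.\tag{5.1}$$

Since the Lax operators are invertible, $I_j$ is stable under $M$ and $\rho^S$. Hence $M$ and $\mathcal L=Mc$ act on $\mathcal F_j$, by

$$x\cdot M^{(j)}=\big(L^{(j+1)}\big)^{-1}x\,L^{(j+1)},\qquad x\cdot\mathcal L^{(j)}=\big(L^{(j+1)}\big)^{-1}x\,L^{(j+1)}L^{(j)}.\tag{5.2}$$

The matrix $M$ remains invertible on $\mathcal F_j$, because on $F$ it is invertible within finite-dimensional subspaces.

Write $L'=L^{(j+1)}$, so that $xL_1'L_2'=L_1'L_2'\,(x\cdot M_1M_2)$. Multiply $A_{12}L_1'L_2'=L_2'L_1'R_{12}$ on the left by $x$ and cancel $L_2'L_1'$. This gives

$$R_{12}M_1M_2=M_2M_1R_{12}\quad\text{on }\mathcal F_j.$$

With (4.2) and $A_{12}c_1c_2=c_2c_1R_{12}$ we obtain

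$$R_{12}\mathcal L_1\mathcal L_2=R_{12}M_1M_2S_{21}c_1c_2=M_2M_1S_{12}c_2c_1R_{12}=\mathcal L_2\mathcal L_1R_{12}.$$

So (5.2) defines an ultralocal chain on $W=\mathcal F_N\otimes\dots\otimes\mathcal F_1$.

For $Y=1$, the surjectivity of $\mu_0$ and the identities (4.7), (4.9), (4.11) were derived on $F^{\otimes N}$ without using (2.4). The operator $\Theta$ now acts only on the sites $N$ and $1$. For a word $a=(1,\dots,m)$ at the site $N$ and a word $b$ at the site $1$ it is the two-site map

$$\mathbf L_a\otimes\mathbf L_b\;\longmapsto\;\mathbf L_b\,S_{b1}\cdots S_{bm}\,\mathbf L_a=\mathbf L_b\prod_{l\in b}S_{la}\;\mathbf L_a.\tag{5.3}$$

The first form shows that $\Theta$ acts on the site $1$ through entries of $\rho^S$. The second shows that it acts on the site $N$ through entries of $M$. It therefore preserves $F\otimes I_1$ and $I_N\otimes F$, and so does $\Theta^{-1}$, by finite-dimensionality as before. Thus $\mu$ descends to a surjection $W\to\mathfrak A'$ with $\mu(x\cdot\tau)=\mu(x)t$.

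Conversely, consider on $W$ the gauge transformed operators

$$\hat L^{(j)}=\big(M^{(j)}\big)^{-1}\mathcal L^{(j)}M^{(j-1)}=c^{(j)}M^{(j-1)}.\tag{5.4}$$

Those at non-adjacent sites commute. For adjacent sites, (4.2) gives

$$\hat L_1^{(j)}\hat L_2^{(j+1)}=\hat L_2^{(j+1)}S_{21}\hat L_1^{(j)},$$

which is (2.2).

A polynomial $y\in F$ in the entries of $\hat L^{(j)}$ acts on $x$ as follows. One applies the map (5.3) to $x_{j-1}\otimes y$ and multiplies the second factor on the left by $x_j$. The result vanishes in $W$ if $y\in I_j$. So (5.4) defines a right action $\iota$ of $\mathfrak A'$ on $W$. Its monodromy matrix is $XM^{(N)}$, and $\iota(t)=\tau$ by (4.11).

Let us act on $1\otimes\dots\otimes1$ successively with $x_N,\dots,x_1$. The matrix $M^{(j-1)}$ meets the unit element at every step except the last, where it produces (5.3). Hence $1\cdot\iota(\mu_0(x))=x\cdot\Theta$, that is,

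$$1\cdot\iota(\mu(x))=x.$$

Since $\mu$ is onto, it is bijective and $\iota$ is faithful.

Finally, let $t(u)\psi=\Lambda(u)\psi$ for all $u$, with $\psi\neq0$ in some realisation. Choose a covector $\omega$ with $\omega(\psi)\ne0$. Then $x\mapsto\omega(\mu(x)\psi)$ is a nonzero eigenvector of $\tau$ in the dual space $W^*$, with the same eigenvalue. In the other direction, $W^*$ is itself a realisation through $\iota$, and on it $t=\tau$. We have obtained the following.

**Theorem 2.** *Consider any model with $N\ge3$, $\tilde Z=1$, nondegenerate $S$ and invertible Lax operators.*

*(a) The operators $\mathcal L^{(j)}$ and $M^{(j)}$ of (5.2) are ultralocal and obey the ordinary QYBE with the same $R$-matrix.*

*(b) The gauge transformation (5.4) represents $\mathfrak A'$ faithfully and takes $t(u)$ to $\tau(u)$.*

*(c) The joint eigenvalues of $\tau(u)$ on $W^*$ are exactly the joint eigenvalues of $t(u)$ occurring in the realisations of the model.*

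If $\mathcal H$ is finite-dimensional, so is the ultralocal chain, with dimension $\prod_j\dim\mathcal F_j$.

Invertibility of the Lax operators was used only to obtain the stability of $I_j$ and the QYBE for $M$. When (2.4) holds, both are automatic for $I_j=J$. Hence (5.4) also embeds the full algebra $\mathfrak A$, for $\tilde Z=1$, in an ultralocal one. This covers the nondiagonal example 3 of Section 2.

## 6. Universality in the eigenvalue problem

Theorem 1 also generates nonultralocal models, together with their solutions, for arbitrary admissible $Z$ and $\tilde Z$. Take any ultralocal model, that is, a $\mathcal U$-module $\mathcal H_0$. The linear maps $\varphi:\mathfrak A\to\mathcal H_0$ form an $\mathfrak A$-module under $(y\varphi)(z)=\varphi(zy)$. To $\psi\in\mathcal H_0$ associate

$$\varphi_\psi(z)=\mu^{-1}(z)\,\psi.$$

This assignment is injective, since $\varphi_\psi(1)=\psi$. By Theorem 1,

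$$(t\varphi_\psi)(z)=\mu^{-1}(zt)\psi=\mu^{-1}(z)\,\tau\psi=\varphi_{\tau\psi}(z),\tag{6.1}$$

and the same holds for every $t_\Pi$. The ultralocal model therefore sits inside a braided one, with all its conserved quantities preserved. Exchanging the roles of $\mathcal U$ and $\mathfrak A$ shows likewise that every braided model sits inside an ultralocal one.

Let now $R$ be the six-vertex matrix of [1], with $f(u)=\sin(u+\eta)/\sin u$ in the trigonometric class and $f(u)=(u+\eta)/u$ in the rational class. Let $\mathcal H_0$ be any descendant of the ancestor model having a pseudovacuum $|0\rangle$. Denote by $\alpha(u),\beta(u)$ the vacuum eigenvalues of the diagonal entries of $\mathcal T$, and by $B(u)$ its creation entry.

By the algebraic Bethe ansatz [1, 2], a nonzero vector $\psi=B(v_1)\cdots B(v_m)|0\rangle$ with distinct $v_k$ is an eigenvector of $\tau$ provided that

$$\frac{\alpha(v_k)}{\beta(v_k)}=\prod_{l\ne k}\frac{f(v_k-v_l)}{f(v_l-v_k)}.$$

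Equation (6.1) then gives $t(u)\varphi_\psi=\Lambda_m(u)\varphi_\psi$, with

$$\Lambda_m(u)=\alpha(u)\prod_{k=1}^m f(v_k-u)+\beta(u)\prod_{k=1}^m f(u-v_k).\tag{6.2}$$

This is the universal formula of [1], now for the braided chain. The braiding matrices appear neither in the eigenvalue nor in the Bethe equations. They enter only through $K$ and through the map $\mu$ that builds the eigenvector.

## 7. Interrelation with other approaches

Several ingredients used above are known. The matrix $K$ and the commutativity of $t(u)$ for nearest-neighbour braiding go back to Nijhoff and Capel [10]. Fused traces were constructed for the quantum mappings in [11], and for general quadratic algebras, given a solution of the dual equation, in [12]. Dressed monomials are standard for braided matrices [13] and braided chains [4, 14].

The factorisation $c^{(j)}M^{(j-1)}$ is related to the unbraiding of Fiore, Steinacker and Wess [15], who assume that the relevant Hopf algebra is realised inside one of the factors. A linear identification of a braided algebra with an ordinary one is familiar from the twist relating the reflection equation and FRT algebras [16].

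The new results are the identification for the whole periodic chain, including its closing bond, the long-range braiding and all fused transfer matrices, and the unconditional gauge construction of Theorem 2. Formula (5.4) has the form of the gauge transformations in [9], with gauge matrix $M^{-1}$. As in the examples treated there, this matrix need not belong to the algebra generated by the nonultralocal Lax operators.

## 8. Conclusion

For periodic chains with nondegenerate braiding, the conserved quantities of the braided and the ultralocal theory form the same algebra, and eigenvectors can be carried from either theory to the other. With nearest-neighbour braiding, the connection is a local gauge transformation that respects the one-site relations of each model with invertible Lax operators.

These statements are algebraic. The space of states is in general enlarged, and we make no claim about scalar products, self-adjointness or completeness of the Bethe vectors. Braidings with $\tilde Z_{12}\tilde Z_{21}\ne1$, such as that of the model on moduli space [17], lie outside the periodic scheme and are not treated. Neither is the further conjecture of [9], that the ultralocal partner is always a reduction of the ancestor Lax operator. Formula (5.2) makes that question explicit for each model.

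## References

[1] A. Kundu, *Quantum integrable systems: basic concepts and brief overview*, hep-th/9708114.

[2] L. D. Faddeev, Sov. Sci. Rev. C1 (1980) 107.

[3] L. Freidel and J.-M. Maillet, Phys. Lett. B 262 (1991) 278; B 263 (1991) 403.

[4] L. Hlavatý and A. Kundu, Int. J. Mod. Phys. A 11 (1996) 2143, hep-th/9406215.

[5] V. E. Korepin, J. Sov. Math. 23 (1983) 2429.

[6] A. Alekseev, L. D. Faddeev and M. Semenov-Tian-Shansky, Commun. Math. Phys. 149 (1992) 335.

[7] M. Semenov-Tian-Shansky and A. Sevostyanov, *Classical and quantum nonultralocal systems on the lattice*, hep-th/9509029.

[8] D. Fioravanti and M. Rossi, J. Phys. A 34 (2001) L567, hep-th/0107050.

[9] A. Kundu, *Ultralocal solutions for quantum integrable nonultralocal models*, hep-th/0208147.

[10] F. W. Nijhoff and H. W. Capel, *Integrable quantum mappings and quantization aspects of integrable discrete-time systems*, hep-th/9212082; F. W. Nijhoff, H. W. Capel and V. G. Papageorgiou, Phys. Rev. A 46 (1992) 2155.

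[11] F. W. Nijhoff and H. W. Capel, *Integrability and fusion algebra for quantum mappings*, hep-th/9301007.

[12] Z. Nagy, J. Avan, A. Doikou and G. Rollet, *Commuting quantum traces for quadratic algebras*, math/0403246.

[13] S. Majid, J. Math. Phys. 32 (1991) 3246.

[14] L. Hlavatý, *Algebraic framework for quantization of nonultralocal models*, hep-th/9412142.

[15] G. Fiore, H. Steinacker and J. Wess, *Unbraiding the braided tensor product*, math/0007174.

[16] J. Donin and A. Mudrov, *Reflection equation, twist, and equivariant quantization*, math/0204295.

[17] A. Yu. Alekseev, *Integrability in the Hamiltonian Chern–Simons theory*, hep-th/9311074.
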